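\documentclass[a4paper,twocolumn,aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vc}{\mathsf c}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Exact amplitudes of scaling corrections in the\\
square-lattice three-state Potts antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive closed forms for the leading low-temperature amplitudes of the
square-lattice three-state Potts antiferromagnet, so far known only from
numerical fits. The derivation rests on two exact lattice identities and on
the standard field theory of the six-vertex model. For the correlation length,
$\xi\simeq A\,e^{2\beta}(1+b\,\beta e^{-\beta})$, we obtain $A=1/(16G^3)$, where
$G$ is Gauss's constant, and $b=-12\sqrt3/\pi$. On strips of width $L$, the
square-root corrections to the scaled gaps in $x=Le^{-2\beta}$, reported by
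de Queiroz, carry a factor $L^{-1/2}$ and vanish in the scaling limit; we
reproduce their apparent amplitudes with no free parameter. The true leading
corrections are linear in $x$, with amplitudes $D_1=8G^3/\pi-8/(\pi^3G)$ and
$D_2=64/(\pi^3G)$ for the first two gaps.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

At $T=0$ the three-state Potts antiferromagnet on the square lattice is
equivalent to square ice, and is critical~\cite{baxter,dN82}. No solution is
known for $T>0$, where each unsatisfied bond has a Boltzmann weight
$w\equiv e^{-\beta}$.

Monte Carlo work~\cite{feso99} pointed to a correlation length
$\xi\sim e^{2\beta}$, with large corrections. These were explained by Cardy,
Jacobsen and Sokal~\cite{cjs01}. An unsatisfied bond is either a vortex of the
height field, which is relevant, or a non-vortex defect, which is marginal and
makes the stiffness $K$ depend on $w$. As a result,
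\begin{equation}
\xi=A\,e^{2\beta}\left[1+b\,\beta e^{-\beta}+\cdots\right],\quad
b=\frac{36}{\pi}K'(0)\ .
\label{eq:xi}
\end{equation}
They estimated $b=-6.65(11)$ from transfer matrices, and $A=0.121(3)$ from the
Monte Carlo data. Delfino~\cite{delf01} identified the scaling limit as a
sine-Gordon theory. This gives universal ratios, but leaves open the relation
between the sine-Gordon coupling and the temperature.

De Queiroz~\cite{dq02} studied the scaled gaps
$\eta_i(L,\beta)=L(\Lambda_0-\Lambda_i)/\pi$ on periodic strips of even width
$L$, where $e^{\Lambda_j}$ are the moduli of the leading transfer-matrix
eigenvalues. Their critical values are $\eta_1=1/3$ and $\eta_2=4/3$.
Extrapolating to $L\to\infty$ at fixed $x\equiv Lw^2$, he found
\begin{equation}
\eta_i(x)=\eta_i+C_i\sqrt x+D_i\,x+\cdots\ ,
\label{eq:dq}
\end{equation}
estimated $C_i$ and $D_i$, and asked for a theoretical prediction of them. We
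know of no later calculation of $A$, $b$, $C_i$ or $D_i$.

Here we calculate all of these. In terms of Gauss's constant,
\begin{equation}
G=\frac{\Gamma(1/4)}{2\sqrt\pi\,\Gamma(3/4)}=0.8346268\ldots\ ,
\end{equation}
our results are
\begin{gather}
A=\frac1{16G^3}\ ,\qquad b=-\frac{12\sqrt3}{\pi}\ ,
\label{eq:Ab}\\
\eta_i(L,\beta)-\eta_i(L,\infty)=\frac{2\sqrt3}{\pi}\,\eta_i\sqrt{\frac xL}
+D_i\,x+\cdots\ ,
\label{eq:main}\\
D_1=\frac{8G^3}{\pi}-\frac8{\pi^3G}\ ,\qquad D_2=\frac{64}{\pi^3G}\ .
\label{eq:D}
\end{gather}
The terms omitted from Eq.~(\ref{eq:main}) are of order $x^2$, or are
suppressed, relative to one of those shown, as $L\to\infty$ at fixed $x$. In
particular, $C_1=C_2=0$.

The two lattice identities on which we rely, Eqs.~(\ref{eq:first}) and
(\ref{eq:dual}), are proved for every width. The passage from them to
Eqs.~(\ref{eq:Ab})--(\ref{eq:D}) is a physical derivation, not a mathematical
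proof. It takes as given:
(i) the Gaussian field theory of the six-vertex model, and the picture of its
perturbation in Refs.~\onlinecite{cjs01,delf01};
(ii) the analyticity in the spectral parameter customary in inversion-relation
calculations;
(iii) two published formulas of integrable field theory, Eqs.~(\ref{eq:LT})
and (\ref{eq:mass}).
The value of $b$ and the first term of Eq.~(\ref{eq:main}) need only (i). All
numerical data used for comparison come from the literature.

\section{Strip scaling and first-order corrections}
\label{first}

Assign heights $h$, congruent to the colours modulo 3, which change by $\pm1$
across each satisfied bond. Drawing each step as an arrow on the dual bond
gives the six-vertex model, with a vertex in each plaquette. Its general
weights are
\begin{equation}
\va:\vb:\vc=\sin(\gamma-u):\sin u:\sin\gamma\ ,
\end{equation}
and the ice point is $\gamma=2\pi/3$, $u=\gamma/2$. In a vertex of type $\va$
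the arrows point up and right, or down and left. In type $\vb$ they point up
and left, or down and right.

At large distances the action is $\frac K2\int(\nabla h)^2$, with
$K=(\pi-\gamma)/2$, and $e^{i\alpha h}$ has dimension
$\Delta=\alpha^2/4\pi K$~\cite{abb88,cjs01}. The first two gaps correspond to
$\alpha=\pi/3$ and $2\pi/3$, with $\eta_i=2\Delta$~\cite{cardy}. Two
colour-symmetric fields have dimension $3/2$ at the ice point:
\begin{equation}
V=V_++V_-\ ,\qquad P=e^{i\pi h}+e^{-i\pi h}\ .
\end{equation}
Here $V_\pm$ create vortices of strength $\pm6$, and $P$ is the staggered
polarization. Each of the four terms is normalized so that its correlation
with its conjugate is $r^{-3}$.

A single vortex changes the arrow flux along the strip, so only non-vortex
defects shift the levels of interest to first order in $w$. Consider a domino
made of two plaquettes side by side. Its six outer arrows have 20 arrangements
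with zero net flux. In 18 of them the central bond is satisfied, and there is
a unique ice configuration inside; let $I$ be their indicator. The other two
have three arrows entering one plaquette and three leaving the other. They are
the non-vortex defects, with indicator ${\cal N}=1-I$.

Let $\Pi$ project onto antiparallel values of the two upper arrows. Let
${\sf X}$ exchange these arrows if they are antiparallel, and give zero
otherwise. Exchanging the upper arrows of a defect produces precisely the ice
configurations with an $\va$ vertex on the left and a $\vb$ vertex on the
right. We write $[\va\vb]$ for the indicator of these. Since
$\Pi{\cal N}={\cal N}$,
\begin{equation}
{\sf X}I=\Pi-{\sf X}{\cal N}=\Pi I+{\cal N}-[\va\vb]\ .
\label{eq:X}
\end{equation}
Next take an ice configuration whose central arrow points right; the opposite
case follows by reversing all arrows. The upper left arrow points up if and
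only if the left vertex is $\va$. The upper right arrow points down if and
only if the right vertex is $\vb$. The two are antiparallel when both
conditions hold or both fail, so
\begin{equation}
\Pi I=I-[\va\,\cdot]-[\cdot\,\vb]+2[\va\vb]\ ,
\end{equation}
where a dot stands for any vertex. Eliminating $[\va\vb]$,
\begin{equation}
{\cal N}=\left({\sf X}-\tfrac12\Pi\right)I
-\tfrac12\left(I-[\va\,\cdot]-[\cdot\,\vb]\right)\ .
\end{equation}

On summing along a row, the last bracket becomes the number of $\vc$ vertices.
Dominoes of the other orientation obey the same identity, rotated by
$90^\circ$. Adding both, we have for every $L$
\begin{equation}
\frac{\partial\Lambda_j}{\partial w}\bigg|_{w=0}
=-\frac{\partial\Lambda_j^{\rm 6v}}{\partial\vc}\bigg|_{\va=\vb=\vc=1}
+\langle H_\parallel\rangle_j+\langle H_\perp\rangle_j\ .
\label{eq:first}
\end{equation}
Here $H_\parallel$ is the sum of ${\sf X}-\frac12\Pi$ along a row, and
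$H_\perp$ is the corresponding sum of the rotated insertions.

The operator $-H_\parallel$ is the XXZ Hamiltonian which commutes with the ice
transfer matrix. Its levels are known~\cite{baxter,abb88}:
\begin{equation}
\langle H_\parallel\rangle_j=L\epsilon_0
-\frac{2\pi v}{L}\left(\Delta_j-\frac1{12}\right)+O(L^{-3})\ ,
\label{eq:H}
\end{equation}
with $v=3\sqrt3/4$ and $\epsilon_0=3\sqrt3/4-1$.

By symmetry, the $1/L$ term can arise only from the stress tensor and from the
marginal field $(\nabla h)^2$. The latter would contribute with opposite signs
to spin-wave and vortex states. Since Eq.~(\ref{eq:H}) holds for both, its
coefficient is zero. The stress tensor changes sign under a $90^\circ$
rotation, so the $1/L$ terms of $H_\parallel$ and $H_\perp$ cancel.

Therefore, to first order and as far as the scaled gaps are concerned, {\em
heating the antiferromagnet amounts to setting $\vc=1-w$ in the six-vertex
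model}. For $\va=\vb=1$ one has $\vc=2\cos(\gamma/2)$, whence
$d\gamma/dw=2/\sqrt3$ and
\begin{equation}
K'(0)=-\frac1{\sqrt3}\ .
\label{eq:Kp}
\end{equation}
This gives $b$ in Eq.~(\ref{eq:Ab}). Because $\eta_{1,2}\propto1/K$, it also
gives
\begin{equation}
\frac{\partial\eta_i(L,\beta)}{\partial w}\bigg|_{w=0}
=\frac{2\sqrt3}{\pi}\,\eta_i+O(L^{-2})\ .
\label{eq:slope}
\end{equation}

The extensive part of Eq.~(\ref{eq:first}) provides a check. The ice free
energy follows from~\cite{baxter}
\[
\ln z=\int_0^\infty\frac{\tanh\gamma t\,\sinh(\pi-\gamma)t}{t\,\sinh\pi t}\,dt\ .
\]
Differentiating it, one finds the density of $\vc$ vertices,
\begin{align}
\rho_\vc&=\frac{\sqrt3}{\pi}\int_0^\infty
\frac{\cosh^2y+\cosh y-1}{\cosh^2y\,(2\cosh y+1)}\,dy\nonumber\\
&=\frac{3\sqrt3}{2}-\frac53-\frac{\sqrt3}{\pi}\ .
\end{align}
The number of unsatisfied bonds per site is thus
\begin{equation}
E\simeq(2\epsilon_0-\rho_\vc)\,w
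=\left(\frac{\sqrt3}{\pi}-\frac13\right)e^{-\beta}\ .
\label{eq:E}
\end{equation}
The coefficient, $0.217996$, agrees with the transfer-matrix estimate
$0.2179(2)$~\cite{cjs01}.

\section{Self-duality and vortex fugacity}
\label{dual}

To obtain $A$ and $D_i$ we need the coefficient $\lambda>0$ with which $V$
occurs in the insertion of one unsatisfied bond. That insertion does not
contain $P$, which is odd under a half-turn about the centre of the bond.
Conversely, the operator $\delta(\sigma,\sigma')$ for next-nearest neighbours
carries no vorticity, and contains a term $\pm\kappa P$, with the sign
depending on the sublattice. We now show that $\lambda=|\kappa|$.

The tool is a self-duality of the critical antiferromagnet. It is the
three-state form of a symmetry found by Ikhlef, Jacobsen and
Saleur~\cite{ijs08}; self-duality of the related quantum chain is discussed in
Ref.~\onlinecite{obf20}. What we need in addition is its action on the thermal
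perturbation.

Transfer from a periodic diagonal of $n$ spins $\sigma_j$ to the next, with
spins $\sigma'_{j+1/2}$. Define
\begin{equation}
\TT_\wedge[W]=\prod_jW(\sigma_j,\sigma'_{j+1/2},\sigma_{j+1})\ ,
\end{equation}
and let $\TT_\vee[W]$ be its transpose. We call the middle spin the apex, and
the other two the base. The weight $W=(W_1,W_2,W_3,W_4)$ takes four values,
according to whether: (1) all three colours differ; (2) the base colours
agree, and differ from the apex; (3) the apex agrees with just one base
colour; (4) all agree.

The Potts model has $W=(1,1,w,w^2)$. Let $\TT$ and $\dot\TT$ be its transfer
matrix and the $w$-derivative of it, both at $w=0$. We work with functions
invariant under colour permutations and translations. On these the half-step
shift is immaterial, and $\TT$ is real and symmetric.

Let $\delta_j=\delta(\sigma_j,\sigma_{j+1})$, and let $p_j$ average over
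$\sigma_j$. Introduce the orthogonal operators
\begin{gather}
S=\prod_j(1-2\delta_j)\ ,\qquad F=\prod_j(1-2p_j)\ ,\nonumber\\
{\cal D}(\tau,\sigma)=3^{-(n+1)/2}\prod_j
\omega^{\tau_{j+1/2}(\sigma_{j+1}-\sigma_j)}\ ,
\end{gather}
where $\omega=e^{2\pi i/3}$. The last is the Kramers--Wannier transformation,
which interchanges the $p$'s and the $\delta$'s.

Averaging over the apex gives $F\,\TT_\wedge[W]\,S=\TT_\wedge[W']$, with
\begin{align}
3W'=(&W_1-4W_3,\ W_2+2W_4,\nonumber\\
&-2W_1-W_3,\ 4W_2-W_4)\ .
\label{eq:F}
\end{align}
Similarly, ${\cal D}\,\TT_\wedge[W']=\TT_\vee[\widetilde W]\,{\cal D}$, where
$3\widetilde W$ is the Fourier transform of $W'$ in the two colour differences
$\sigma'_{j+1/2}-\sigma_j$ and $\sigma_{j+1}-\sigma'_{j+1/2}$. To see this,
impose the value of their sum by a summation over $\tau_{j+1/2}$. Explicitly,
\begin{equation}
\widetilde W=\frac13
\begin{pmatrix}2&-1&-2&1\\-1&2&-2&1\\-1&-1&1&1\\2&2&4&1\end{pmatrix}W'\ .
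\label{eq:KW}
\end{equation}

Now take $W=(1,1+2w,w,0)$. Then $3W'=(1-4w,\,1+2w,\,-2-w,\,4+8w)$, and
Eq.~(\ref{eq:KW}) returns $\widetilde W=W$. Put $U={\cal D}F$,
$U'={\cal D}S$ and $N=\sum_j\delta_j$. The terms of order zero and one in $w$
are
\begin{equation}
U\TT=\TT U'\ ,\quad
U(\dot\TT+2\TT N)=(\dot\TT+2N\TT)\,U'\ .
\label{eq:dual}
\end{equation}
Transposing the first relation gives $U'\TT=\TT U$, so $U$ commutes with
$\TT^2$. The ground state therefore obeys $U|0\rangle=U'|0\rangle=|0\rangle$,
after a choice of sign for ${\cal D}$.

Moreover, $U$ preserves the space spanned by $|V\rangle$ and $|P\rangle$, the
two states of dimension $3/2$. Their $\TT$-eigenvalues, relative to that of
$|0\rangle$, tend to $+1$ and $-1$ respectively. Apply the second relation to
$|0\rangle$ and project onto this space. Since $\dot\TT$ involves $2n$ bonds
and $N$ involves $n$ pairs, all geometric factors cancel, and for
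$n\to\infty$
\begin{equation}
U\left(\lambda|V\rangle-\kappa|P\rangle\right)
=\lambda|V\rangle+\kappa|P\rangle\ .
\label{eq:lk}
\end{equation}

It remains to determine $U$ on this space. It maps local colour-symmetric
operators to local ones, and commutes with $\TT^2$ and with translations. In
the scaling limit it is thus an automorphism of their operator algebra. The
only such field of dimension 2 and spin 0 is $(\nabla h)^2$, so $U$ preserves
it up to a sign.

A change of $K$ shifts the dimensions of $V$ and $P$ by opposite amounts.
Hence the three-point coupling of $(\nabla h)^2$ to two fields $rV+sP$ is
proportional to $r^2-s^2$. An orthogonal map which preserves this form up to a
sign is either diagonal, or interchanges $V$ and $P$ up to signs.

The diagonal case is excluded by positivity. We have
$U\sum_jp_j|0\rangle=N|0\rangle$, and the right-hand side has no $|V\rangle$
component. If $U$ were diagonal, the same would be true of
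$\sum_jp_j|0\rangle$. But $3p_j\TT$ has the weight $(1,2,1,2)$ at apex $j$, so
$3\sum_jp_j\TT\ge\dot\TT$ entry by entry. Both $|0\rangle$ and $|V\rangle$ are
nonnegative Perron--Frobenius vectors of their flux sectors, so this would
force $\lambda=0$. Thus $U$ interchanges the two states, and
Eq.~(\ref{eq:lk}) gives
\begin{equation}
\lambda=|\kappa|\ .
\label{eq:equal}
\end{equation}

\section{Amplitude of the staggered polarization}
\label{pol}

The constant $\kappa$ is a property of square ice alone. We relate it to the
known amplitude of the staggered correlations of the arrow variable
$\sigma^z$.

Consider a plaquette with heights $h_1,\dots,h_4$ in cyclic order, for general
$u$ and $\gamma$. Its vertex is $\va$ if $h_1\ne h_3$, $\vb$ if $h_2\ne h_4$,
and $\vc$ otherwise. For $0<\alpha<\pi$, call the coefficient of the scaling
field $e^{i\alpha h}$ in a lattice operator its amplitude. Let $f(\alpha)$ be
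the amplitude of $e^{i\alpha h_1}$.

Let $fY(u)$ be the amplitude of $e^{i\alpha(h_1+h_3)/2}$ times the indicator
of either one of the two $\va$ configurations; these are related by a
half-turn. By crossing symmetry, the corresponding amplitude for a $\vb$
configuration is $fY(\gamma-u)$. Let $fZ(u)$ be that for both $\vc$
configurations together. Splitting $e^{i\alpha h_1}$ according to the vertex
gives
\begin{equation}
1=2Y(u)\cos\alpha+2Y(\gamma-u)+Z(u)\ .
\label{eq:sum}
\end{equation}

As an operator on the two lines which cross there, the vertex is
$\check R=\va(1-\Pi)+\vc\,\Pi+\vb\,{\sf X}$. By
$Z$-invariance~\cite{baxter78}, the amplitude of an operator on two adjacent
lines depends only on their rapidity difference, which changes sign on passing
through the crossing. Operators commuting with $\check R$ therefore have
amplitudes even in $u$. Taking $1-\Pi$ and ${\sf X}$, we learn that
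\begin{equation}
Y(u)\quad{\rm and}\quad
\frac\vb\vc\,Z(u)+2\,\frac\vc\vb\,Y(\gamma-u)
\end{equation}
are even. On eliminating $Z$ by Eq.~(\ref{eq:sum}), this becomes
\begin{equation}
{\cal L}Y\equiv Y(u+\gamma)+Y(u-\gamma)+2m\cos\alpha\;Y(u)=m\ ,
\label{eq:fe}
\end{equation}
where $m=\sin^2u/(\sin^2u-\sin^2\gamma)$. This is a two-site reduced quantum
Knizhnik--Zamolodchikov equation, and the integral $k$ below is of the type
used in Refs.~\onlinecite{jm96,bjmst07}.

Assumption (ii) is that $Y$ is analytic and bounded for
$|{\rm Re}\,u|\le\gamma$, with amplitudes continuous in $\alpha$. The solution
is then unique. Indeed, on the axis $u=iy$ one has $0\le m<1$, and
Eq.~(\ref{eq:fe}) gives $Y={\cal K}*[m(\frac12-Y\cos\alpha)]$. The kernel
${\cal K}=1/[2\gamma\cosh(\pi y/2\gamma)]$ is positive and has unit integral,
so this map is a contraction.

To construct the solution, define
\begin{gather}
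k(u)={\rm PV}\!\int_{-\infty}^\infty
\frac{e^{2ut}\,\sinh[(\pi-\gamma)t-i\alpha/2]}
{\sinh\pi t\,\cosh(\gamma t+i\alpha/2)}\,dt\ ,\nonumber\\
\chi(u)=\cos\alpha\sin\gamma\cot u+i\sin\alpha\cos\gamma\ ,\\
\Phi(u)=\frac{\sin\gamma}{2i\sin\alpha}
\left[\chi(u)k(u)+\chi(-u)k(-u)\right]\ .\nonumber
\end{gather}
From ${\rm PV}\!\int e^{qt}dt/\sinh\pi t=\tan(q/2)$ one gets
\[
k(u\pm\gamma)=-e^{\mp i\alpha}k(u)
\pm\left[\cot(u\pm\gamma)-e^{\mp i\alpha}\cot u\right]\ .
\]
This shows that the poles of $\Phi$ at $u=\pm\gamma$ cancel. We also have
\begin{align*}
\cot(u+\gamma)+\cot(u-\gamma)&=2m\cot u\ ,\\
\cot(u+\gamma)-\cot(u-\gamma)&=2(1-m)\cot\gamma\ .
\end{align*}
With these, the terms containing $k$ drop out of ${\cal L}\Phi$, leaving
\[
{\cal L}\Phi=2m\cos^2\gamma\,(\cos\alpha-1)-2(\cos\alpha-\cos^2\gamma)\ .
\]
Since ${\cal L}1=2+2m\cos\alpha$, it follows that
\begin{equation}
Y=\frac{\Phi+\cos\alpha-\cos^2\gamma}{2(\cos^2\alpha-\cos^2\gamma)}\ .
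\label{eq:Y}
\end{equation}
Where the denominator vanishes, so does the numerator, by uniqueness. As a
check, for $\alpha\to0$ at the ice point Eq.~(\ref{eq:Y}) gives
$2Y=(1-\rho_\vc)/2$, the density of $\va$ vertices.

Now put $\alpha=\pi-\varepsilon$. The pole at $t=i\varepsilon/2\gamma$ pinches
the contour, and its residue gives
\[
k(u)=-\frac2\varepsilon\,e^{i\varepsilon u/\gamma}+k_0(u)+O(\varepsilon)\ ,
\]
with $k_0$ even. Hence
\begin{equation}
Y\simeq\frac{u\cot u-\gamma\cot\gamma}{\gamma\,\varepsilon}\ ,
\end{equation}
which equals $\sqrt3/(2\varepsilon)$ at the ice point.

At $\alpha=\pi$ the lattice exponentials reduce to sublattice signs. The
indicator of an $\va$ vertex is $1-\delta(\sigma_1,\sigma_3)$, so
$|\kappa|=\lim2|fY|=\sqrt3\,\lim|f|/\varepsilon$. For neighbouring sites,
$e^{i\alpha h'}=e^{i\alpha h}(\cos\alpha+i\sigma^z\sin\alpha)$, and both sides
have amplitude $f$. Thus $\sigma^ze^{i\alpha h}$ has amplitude
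$-if\tan(\alpha/2)$, whose modulus tends to
$a_z\equiv2\lim|f|/\varepsilon$. Consequently
\begin{equation}
|\kappa|=\frac{\sqrt3}{2}\,a_z\ .
\label{eq:ratio}
\end{equation}

The staggered part of $\langle\sigma^z_0\sigma^z_r\rangle$ along a row is
$(-1)^rA_z\,r^{-1/\theta}$, with $A_z=2a_z^2$ and $\theta=1-\gamma/\pi$. Its
amplitude was obtained by Lukyanov, and by Lukyanov and Terras~\cite{lt03},
and has been confirmed numerically~\cite{hf04}:
\begin{gather}
A_z=\frac8{\pi^2}\left[\frac{\Gamma\!\left(\frac{\theta}{2-2\theta}\right)}
{2\sqrt\pi\,\Gamma\!\left(\frac1{2-2\theta}\right)}\right]^{1/\theta}
e^{Q}\ ,
\label{eq:LT}\\
Q=\int_0^\infty\frac{dt}t\left[
\frac{\sinh(2\theta-1)t}{\sinh\theta t\,\cosh(1-\theta)t}
-\frac{2\theta-1}{\theta}\,e^{-2t}\right].\nonumber
\end{gather}
At $\theta=1/3$ the bracket in Eq.~(\ref{eq:LT}) equals $G$, and
\[
Q=\int_0^\infty\frac{dt}{t}\left[e^{-2t}-{\rm sech}\,\frac{2t}3\right]
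=-\ln(3\pi G^2)\ .
\]
So $A_z=8G/3\pi^3$. With Eqs.~(\ref{eq:equal}) and (\ref{eq:ratio}), we arrive
at
\begin{equation}
\lambda^2=\frac38\,A_z=\frac G{\pi^3}\ .
\label{eq:lambda}
\end{equation}

\section{Finite-temperature corrections}
\label{ftc}

There are two bonds per site, so the vortices add $-g\int V\,d^2r$ to the
action, with $g=2\lambda w$. For a perturbation of dimension $2d$, the soliton
mass $M$ is given by Zamolodchikov's relation~\cite{zam95}
\begin{equation}
g=\frac{\Gamma(d)}{\pi\Gamma(1-d)}\left[M\,
\frac{\sqrt\pi\,\Gamma\!\left(\frac1{2-2d}\right)}
{2\,\Gamma\!\left(\frac d{2-2d}\right)}\right]^{2-2d}.
\label{eq:mass}
\end{equation}
For $d=3/4$ the bracket is just $M$, and
\begin{equation}
M=4\pi^3G^2g^2=16\,G^3e^{-2\beta}\ .
\end{equation}
The staggered magnetization creates one soliton, so
$\xi=1/M$~\cite{delf01}. This gives $A$ in Eq.~(\ref{eq:Ab}). It also fixes
the argument of the sine-Gordon finite-size scaling functions to be
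$ML=16G^3x$, with no metric factor left to fit.

Vortices contribute to the gaps in neutral pairs, each pair bringing a factor
$g^2L\propto x$. Each non-vortex defect brings a factor $w=\sqrt{x/L}$, up to
logarithms of $L$. The scaling functions are therefore power series in $x$,
and Eq.~(\ref{eq:slope}) is the first term of Eq.~(\ref{eq:main}).

For the second term, use coordinates $(\tau,\phi)$ on the cylinder, in units
of $L/2\pi$. In the state $\alpha=s\pi/3$,
\begin{equation}
\langle V_+(\tau,\phi)V_-(0)\rangle=\left(\frac{2\pi}L\right)^3
\frac{e^{is\phi}}{(2\cosh\tau-2\cos\phi)^{3/2}}\ .
\end{equation}
Second-order perturbation theory then increases $\Lambda_0-\Lambda_s$
($s=1,2$) by $2\pi g^2J_s$, where
\begin{equation}
J_s=\int\frac{(1-\cos s\phi)\,d\tau\,d\phi}
{(2\cosh\tau-2\cos\phi)^{3/2}}\ .
\end{equation}
This integral converges, so no cutoff enters. With $z=e^{\tau+i\phi}$ it is a
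difference of two complex beta integrals~\cite{df85}, whose divergences at
$z=1$ cancel:
\begin{equation}
J_s=4\pi\left[\frac{\Gamma^2(\frac34+\frac s2)}{\Gamma^2(\frac14+\frac s2)}
-\frac{\Gamma^2(\frac34)}{\Gamma^2(\frac14)}\right]\ .
\end{equation}
Thus $J_1=\pi^2G^2-G^{-2}$ and $J_2=8G^{-2}$. The amplitudes are
$D_s=8\lambda^2J_s$, which is Eq.~(\ref{eq:D}).

We can now see why nonzero $C_i$ were found in Ref.~\onlinecite{dq02}. There,
data at fixed $x$ were fitted by least squares to a combination of $1$,
$L^{-2}$ and $L^{-4}$, for $L=6,8,10,12,14$. The intercept of such a fit is a
weighted sum of the five data, with weights
\[
0.3060,\quad-1.1563,\quad-0.2340,\quad0.6911,\quad1.3932\ .
\]
Applied to $L^{-1/2}$, these give $0.2140$ instead of zero. According to
Eq.~(\ref{eq:main}), the procedure should then yield the apparent amplitudes
\begin{equation}
C_i^{\rm app}\simeq0.2140\times\frac{2\sqrt3}{\pi}\,\eta_i\ .
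\label{eq:app}
\end{equation}
Table~\ref{tab} shows that it does.

\begin{table}
\caption{Present results and earlier numerical estimates. The rows
$C_i^{\rm app}$ use Eq.~(\ref{eq:app}); the true $C_i$ vanish. The entry for
$A$ is discussed in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & This work & Numerical & Ref.\\
\hline
$E/w$ & $0.217996$ & $0.2179(2)$ & \onlinecite{cjs01}\\
$K'(0)$ & $-0.577350$ & $-0.58(1)$ & \onlinecite{cjs01}\\
$b$ & $-6.61595$ & $-6.65(11)$ & \onlinecite{cjs01}\\
$C_1^{\rm app}$ & $0.0786$ & $0.079(4)$, $0.077(1)$ & \onlinecite{dq02}\\
$C_2^{\rm app}$ & $0.3146$ & $0.317(5)$, $0.313(3)$ & \onlinecite{dq02}\\
$D_1$ & $1.17139$ & $1.18(3)$ & \onlinecite{dq02}\\
$D_2$ & $2.47308$ & $2.3(1)$ & \onlinecite{dq02}\\
$A$ & $0.107499$ & $0.121(3)$ & \onlinecite{cjs01}
\end{tabular}
\end{ruledtabular}
\end{table}

Our $D_1$ and $D_2$ lie within one and two quoted errors, respectively, of the
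fitted values. Those fits also absorb terms of order $w^2=x/L$. A shift of $K$
cancels from the combination $4\eta_1-\eta_2$, which should grow as
$(4D_1-D_2)\,x=2.2125\,x$. The extrapolated data of Ref.~\onlinecite{dq02}
give a coefficient between $2.0$ and $2.3$ over the range
$1.6\times10^{-4}\le x\le2.56\times10^{-3}$.

Our $A$ is $11\%$ below the estimate of Ref.~\onlinecite{cjs01}, well outside
its error bar. That estimate is for the second-moment length, but this is
expected to differ from $1/M$ by at most $1\%$~\cite{delf01}. We attribute the
discrepancy to a term $b_1e^{-\beta}$ in the bracket of Eq.~(\ref{eq:xi}),
which the fit omitted. Such a term is to be expected, because the constant in
Eq.~(\ref{eq:mass}) depends on $K$, and $g$ has a correction of order $w^2$.

We have not calculated $b_1$. As an illustration only, the curve fitted in
Ref.~\onlinecite{cjs01} to $\ln\xi-2\beta+6.65\beta e^{-\beta}$ is
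$-2.12+123\,\beta e^{-2\beta}$. With our $A$, the function
$\ln A+16\,e^{-\beta}$ stays within $0.04$ of it for $3.8\le\beta\le5.1$.

\section{The third gap}
\label{third}

Reference~\onlinecite{dq02} also found $\eta_3=2.00(1)$ at $T=0$, apparently
in conflict with the exponent $3$ predicted for the staggered
polarization~\cite{saso98}. The known Gaussian spectrum resolves this.

At zero flux the scaled gaps are $s^2/3+2\ell$, where $s$ is an integer and
$\ell\ge0$ is the oscillator level. The sectors with nonzero flux begin at
$3$. The lowest distinct nonzero values are therefore
\begin{equation}
\tfrac13,\quad\tfrac43,\quad2,\quad\tfrac73,\quad3\ .
\end{equation}
The third has $s=0$, $\ell=1$, and belongs to the height gradient. It carries
momentum $\pm2\pi/L$, and is odd under the exchange of two colours. The
staggered polarization appears only at the fifth level. Since $\nabla h$ has
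dimension 1 for every $K$, the slope of $\eta_3$ in $w$ should vanish as
$L\to\infty$, in contrast with Eq.~(\ref{eq:slope}).

\section{Conclusions}
\label{conc}

We have calculated the couplings of both operators through which temperature
perturbs the critical three-state Potts antiferromagnet. A local identity
reduces non-vortex defects to a change of one six-vertex weight. A
self-duality equates the vortex amplitude with an amplitude of square ice.
Under the assumptions listed in Sec.~\ref{intro}, these give
\[
\xi=\frac{e^{2\beta}}{16G^3}\left[1-\frac{12\sqrt3}{\pi}\,\beta e^{-\beta}
+O(e^{-\beta})\right]\ ,
\]
together with the low-temperature energy and the leading corrections to the
first two scaled gaps.

The square-root corrections seen on narrow strips come from the marginal
operator, and disappear as $L^{-1/2}$ at fixed $x$. Including that power in
the extrapolation would allow a sharper numerical test of Eq.~(\ref{eq:D}). A
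precise comparison of $A$ with Monte Carlo data requires the coefficient
$b_1$, whose calculation remains open.

\begin{thebibliography}{99}

\bibitem{baxter} R. J. Baxter, {\it Exactly Solved Models in Statistical
Mechanics} (Academic, London, 1982); E. H. Lieb, Phys. Rev. {\bf 162}, 162
(1967).
\bibitem{dN82} M. P. M. den Nijs, M. P. Nightingale, and M. Schick, Phys. Rev.
B {\bf 26}, 2490 (1982).
\bibitem{feso99} S. J. Ferreira and A. D. Sokal, J. Stat. Phys. {\bf 96}, 461
(1999).
\bibitem{cjs01} J. L. Cardy, J. L. Jacobsen, and A. D. Sokal, J. Stat. Phys.
{\bf 105}, 25 (2001).
\bibitem{delf01} G. Delfino, J. Phys. A {\bf 34}, L311 (2001).
\bibitem{dq02} S. L. A. de Queiroz, arXiv:cond-mat/0202020 (2002).
\bibitem{abb88} F. C. Alcaraz, M. N. Barber, and M. T. Batchelor, Ann. Phys.
(N.Y.) {\bf 182}, 280 (1988).
\bibitem{cardy} J. L. Cardy, J. Phys. A {\bf 17}, L385 (1984).
\bibitem{ijs08} Y. Ikhlef, J. L. Jacobsen, and H. Saleur, Nucl. Phys. B
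{\bf 789}, 483 (2008), building on R. J. Baxter, Proc. R. Soc. London A
{\bf 383}, 43 (1982).
\bibitem{obf20} E. O'Brien and P. Fendley, arXiv:1912.09464 (2019).
\bibitem{baxter78} R. J. Baxter, Philos. Trans. R. Soc. London A {\bf 289},
315 (1978).
\bibitem{jm96} M. Jimbo and T. Miwa, J. Phys. A {\bf 29}, 2923 (1996).
\bibitem{bjmst07} H. Boos, M. Jimbo, T. Miwa, F. Smirnov, and Y. Takeyama,
Commun. Math. Phys. {\bf 272}, 263 (2007).
\bibitem{lt03} S. Lukyanov, Phys. Rev. B {\bf 59}, 11163 (1999); S. Lukyanov
and V. Terras, Nucl. Phys. B {\bf 654}, 323 (2003).
\bibitem{hf04} T. Hikihara and A. Furusaki, Phys. Rev. B {\bf 69}, 064427
(2004); their Eq.~(34) is $A_z/4$.
\bibitem{zam95} Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125
(1995).
\bibitem{df85} Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B {\bf 251}, 691
(1985).
\bibitem{saso98} J. Salas and A. D. Sokal, J. Stat. Phys. {\bf 92}, 729
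(1998).

\end{thebibliography}
\end{document}
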